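\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1.}}

\title{Nonrepetitive colorings of sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the tangency graph of a sphere packing in $\R^d$, with no restriction on the radii. Then $G$ has a vertex coloring, with a number of colors depending only on $d$, in which no path carries the same sequence of colors on its two halves. More generally, $C_d^k$ colors suffice for the intersection graph of any family of balls that covers no point more than $k$ times. The bound extends to low-density families of sets in a doubling metric space.

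For circle packings, this is the theorem of Dujmovi\'c, Esperet, Joret, Walczak, and Wood that planar graphs have bounded nonrepetitive chromatic number. The product structure behind their proof fails for overlapping disks and for sphere packings in $\R^3$. We replace it with a recursion of depth $d+1$. Each step cuts the graph along nested Sierpi\'nski carpets and retracts the contents of the holes onto a net in a conformally rescaled metric.
\end{abstract}

\tableofcontents

\section{Introduction}

Thue \cite{Thu06} constructed arbitrarily long words over three letters in which no block is immediately repeated. Alon, Grytczuk, Ha{\l}uszczak, and Riordan \cite{AGHR02} carried this notion over to graphs. A vertex coloring $\phi$ of a graph $G$ is \emph{nonrepetitive} if there is no path $v_1,\ldots,v_{2t}$ with $\phi(v_i)=\phi(v_{i+t})$ for all $i\le t$. The least number of colors in such a coloring is the \emph{nonrepetitive chromatic number} $\pi(G)$.

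This parameter is bounded on graphs of bounded degree \cite{AGHR02} and on graphs of bounded treewidth \cite{BV07,KP08}. For many years the central question was whether it is bounded on planar graphs. Dujmovi\'c, Esperet, Joret, Walczak, and Wood \cite{DEJWW20} proved that it is, and they extended the result to graphs that exclude a fixed topological minor. Their argument relies on the product structure theorem of \cite{DJMMUW20}, by which every planar graph is contained in the strong product of a path and a graph of bounded treewidth.

In his survey, Wood \cite[Open Problem 7.5]{Woo21} asks whether $\pi$ is bounded on classes of polynomial expansion, and singles this out as probably the most important direction for the subject. The basic geometric examples of such classes are the ball intersection graphs of Miller, Teng, Thurston, and Vavasis \cite{MTTV97} and the more general low-density graphs of Har-Peled and Quanrud \cite{HQ17}. Dvo\v{r}\'ak, Huynh, Joret, Liu, and Wood \cite{DHJLW21} obtained a product structure for balls of equal radii and bounded clique number, and asked what can be said when the radii vary.

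Here we answer Wood's question for these geometric classes, in every dimension and for arbitrary radii. We make no claim about general classes of polynomial expansion.

\runin{Sphere packings and neighborhood systems}
A family of subsets of $\R^d$ has \emph{ply at most $k$} if no point lies in the interior of more than $k$ of its members. Its \emph{intersection graph} has a vertex for each member and an edge for each pair of members that meet. For closed Euclidean balls and $k=1$, one obtains the tangency graphs of sphere packings.

\begin{theorem}\label{thm:balls}
For every $d\ge1$, there is a constant $C_d$ with the following property. If $G$ is the intersection graph of a finite family of closed Euclidean balls in $\R^d$ with ply at most $k$, then
\[
   \pi(G)\le C_d^{\,k}\,.
\]
One can take $\log C_d\le (2d)^{O(d^2)}$.
\end{theorem}

The ply is at most the clique number $\omega(G)$. Hence every intersection graph of balls in $\R^d$ satisfies
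\[
   \omega(G)\le\pi(G)\le C_d^{\,\omega(G)}\,.
\]
By Koebe's theorem \cite{Koe36}, the case $d=2$, $k=1$ is that of planar graphs. Thus we also obtain a proof of the planar theorem that avoids product structure, though with a constant far larger than the value $768$ of \cite{DEJWW20}. To our knowledge, no bound independent of the number of vertices was known for sphere packings in $\R^3$, or for disk graphs of bounded clique number.

\begin{remark}[Failure of product structure]
Rest a large square array of unit balls on a half-space in $\R^3$, and apply an inversion centered outside all of these sets. In the resulting sphere packing, the neighborhood of one vertex contains a large grid. By contrast, in the strong product of a graph of treewidth $w$ with $m$ paths, every neighborhood has treewidth less than $3^m(w+1)$. Product structure likewise fails for $K_4$-free disk graphs \cite{MSSU24}, and for intersection graphs of congruent hyperbolic disks with bounded clique number \cite{BDHM26}. Moreover, every complete graph has a subdivision that is realized by a sphere packing in $\R^3$, so no topological minor is excluded.
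\end{remark}

\subsection{Low-density families in doubling spaces}

Neither the shape of the balls nor the Euclidean structure is essential. A metric space $(X,\dist)$ is \emph{$\cD$-doubling} if, for each $r>0$, at most $\cD$ balls of radius $r$ are needed to cover any ball of radius $2r$. Say that a graph $G$ is \emph{$(\tau,M)$-represented in $X$} if there are sets $\{S_v\subseteq X: v\in V(G)\}$, each of finite positive diameter, with two properties:
\begin{enumerate}
\item {\bf Proximity:} For every edge $\{u,v\}$ of $G$,
\begin{equation}\label{eq:proximity}
   \dist(S_u,S_v)\le\tau\min\{\diam(S_u),\diam(S_v)\}\,.
\end{equation}
\item {\bf Low density:} For every $r>0$ and every closed ball $B\subseteq X$ of radius $r$,
\begin{equation}\label{eq:density}
   \#\{v : S_v\cap B\ne\emptyset \text{ and } \diam(S_v)\ge r\}\le M\,.
\end{equation}
\end{enumerate}
Up to constants, \eqref{eq:density} is the density condition of \cite{HQ17}. Condition \eqref{eq:proximity}, which lets adjacent sets be disjoint, is the quasi-tangency condition of Lee \cite{Lee18}.

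\begin{theorem}\label{thm:doubling}
For all $\cD,\tau\ge1$, there is a constant $C$ such that every finite graph $G$ that is $(\tau,M)$-represented in a $\cD$-doubling metric space satisfies $\pi(G)\le C^M$.
\end{theorem}

A convex body $S\subseteq\R^d$ has \emph{aspect ratio at most $\alpha$} if it contains a Euclidean ball of radius $\diam(S)/\alpha$.

\begin{corollary}\label{cor:convex}
Let $G$ be the intersection graph of a finite family of convex bodies in $\R^d$ with ply at most $k$ and aspect ratios at most $\alpha$. Then $\pi(G)\le C^k$, where $C=C(d,\alpha)$.
\end{corollary}

There is a corresponding statement for edge colorings. Let $\pi'(G)$ be the least number of colors needed to color the edges of $G$ so that no path with an even, positive number of edges has identically colored halves. For general graphs of maximum degree $\Delta$, the bound $\pi'(G)\le O(\Delta^2)$ is proved in \cite{AGHR02}.

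\begin{corollary}\label{cor:edges}
If $G$ is as in Theorem~\ref{thm:doubling} and has maximum degree $\Delta$, then $\pi'(G)\le C^M\Delta$, where $C=C(\cD,\tau)$.
\end{corollary}

By compactness, all of these statements remain true for infinite families.

\subsection{Carpets and retractions}

The proof uses $d+1$ shifted hierarchical grids. Fix one of them, and regard the middle part of each cell, at each scale, as a \emph{hole}. Assign every ball to the smallest hole that contains it. The balls assigned to a hole $Q$ lie along the Sierpi\'nski carpet that remains when all smaller holes are removed from $Q$. Identifying the balls of each carpet produces a graph of bounded treewidth. Using this, we can force the two halves of a repetitively colored path to visit the outermost carpet of the path at the same times.

The difficulty is that a hole may be attached to the surrounding carpet by arbitrarily many edges. So one cannot shortcut all excursions into the hole, as one would for a clique-sum. Nor does it help to collapse the hole to a point, because the two halves of the path may enter the same hole without meeting.

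Instead, we rescale the metric inside the holes by the local size of the carpet, and map their contents onto a net in the rescaled metric. The points of this net have bounded degree. If the images of the two halves meet at a net point, the coloring therefore keeps them together until they reach the carpet, where the halves themselves must meet.

The carpet and the net together form another graph of low density. In this graph, the chosen grid has no branching left. We repeat the construction with the other grids, and after $d+1$ rounds we arrive at graphs of bounded pathwidth.

\subsection{Preliminaries}

From now on, graphs are finite and simple. We write $N_G[v]$ for the set consisting of $v$ and its neighbors in $G$. On $\R^d$, we let $\|\cdot\|$ denote the $\ell_\infty$ norm, and we put $B(x,r):=\{y:\|x-y\|\le r\}$. Throughout, $M\ge 1$ and
\[
   b:=4d+5\,.
\]
The notation $A\lesssim A'$ means that $A\le b^{Cd}A'$ for a universal constant $C$.

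\subsection{Lazy walks and chordal graphs}

We use a strengthening of nonrepetitive coloring from \cite{DEJWW20}. A \emph{lazy walk} is a sequence of vertices in which consecutive terms are equal or adjacent. A lazy walk $v_1,\ldots,v_{2t}$ is \emph{$\phi$-repetitive} if $\phi(v_i)=\phi(v_{i+t})$ for all $i\le t$. The coloring $\phi$ is \emph{strongly nonrepetitive} if every such walk has $v_i=v_{i+t}$ for some $i\le t$. Such a coloring is nonrepetitive, and in particular proper. Let $\pi^*(G)\ge\pi(G)$ denote the least number of colors in a strongly nonrepetitive coloring.

The next lemma is due to K\"undgen and Pelsmajer. This formulation appears in \cite[\S 2.3]{DEJWW20}.

\begin{lemma}[\cite{KP08}]\label{lem:path}
Every path has a $4$-coloring in which every repetitive lazy walk $v_1,\ldots,v_{2t}$ satisfies $v_i=v_{i+t}$ for all $i\le t$.
\end{lemma}

Call a linear order $\prec$ on $V(H)$ a \emph{$k$-elimination order} if, for every vertex $v$, the neighbors of $v$ that precede $v$ form a clique with at most $k$ vertices. The bound $\pi^*(H)\le4^k$ then follows from \cite{KP08,DEJWW20}. We need to know where the two halves of a repetitive walk meet, so we repeat their layering argument while keeping track of the order.

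\begin{lemma}\label{lem:first}
If $\prec$ is a $k$-elimination order of $H$, then $H$ has a $4^k$-coloring with the following property. If $v_1,\ldots,v_{2t}$ is a repetitive lazy walk and $q$ is its $\prec$-least vertex, then for every $i\le t$,
\[
   v_i=q\iff v_{i+t}=q\,.
\]
In particular, $\pi^*(H)\le4^k$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, all lazy walks are constant. So let $k\ge1$, and assume without loss of generality that $H$ is connected. An interior vertex of an induced path cannot be preceded by both of its neighbors on the path. Consequently, an induced path that starts at its least vertex is increasing.

Let $o$ be the least vertex of $H$, and let $\ell(v)$ be the distance from $o$ to $v$. Shortest paths are induced, so each $v\ne o$ has a neighbor $v^-\prec v$ with $\ell(v^-)=\ell(v)-1$. Every other earlier neighbor of $v$ is adjacent to $v^-$. Hence
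\begin{equation}\label{eq:monotone}
   \{u,v\}\in E(H)\text{ and }u\prec v\implies\ell(u)\le\ell(v)\,.
\end{equation}
The existence of $v^-$ also shows that $\prec$ is a $(k-1)$-elimination order on each layer $\ell^{-1}(j)$. Color each layer by the inductive hypothesis, and append to the color of $v$ the color that Lemma~\ref{lem:path} assigns to $\ell(v)$.

For a repetitive lazy walk, Lemma~\ref{lem:path} gives $\ell(v_i)=\ell(v_{i+t})$ for all $i\le t$. Each $v_i$ is joined to $q$ by an induced path whose vertices belong to the walk. This path is increasing, so $\ell(v_i)\ge\ell(q)$ by \eqref{eq:monotone}.

Delete all terms with $\ell(v_i)>\ell(q)$. The same positions are deleted from both halves. Suppose that two consecutive surviving terms are distinct and nonadjacent. Then they are joined by an induced path whose interior is nonempty and lies in deeper layers. By \eqref{eq:monotone}, each end of this path precedes its neighbor on the path. So the greatest vertex of the path is interior, which is impossible. The surviving terms therefore form a repetitive lazy walk in the layer of $q$, with least vertex $q$, and the inductive hypothesis applies.
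\end{proof}

\subsection{Shifted grids and their holes}

Separated hierarchical covers of the following kind are standard in metric geometry \cite{LS05,BDS07}. We use an explicit version based on diagonal shifts, as in \cite{Cha98}.

For $c\in\{0,1,\ldots,d\}$, put $\theta_c:=c/(d+1)$. For $n\in\Z$ and $z\in\Z^d$, consider the \emph{cell of level $n$} and the \emph{hole of level $n$} given, respectively, by
\[
   b^n\left(z+[\theta_c,\theta_c+1)^d\right)
   \qquad\text{and}\qquad
   b^n\left(z+\left[\theta_c+\tfrac1b,\theta_c+1-\tfrac1b\right)^d\right).
\]
For fixed $c$ and $n$, the cells partition $\R^d$. Since $(b-1)\theta_c=4c$ is an integer, every cell and every hole of level $n$ is a union of cells of level $n-1$. Let $\cH_c$ be the family of all holes with shift $\theta_c$, together with $\R^d$, which we regard as a hole of level $\infty$.

\begin{lemma}\label{lem:holes}
The families $\cH_0,\ldots,\cH_d$ have the following properties.
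\begin{enumerate}
\item Any two holes in $\cH_c$ are disjoint or nested. If $Q\subsetneq Q'$ are holes in $\cH_c$ and $Q$ has level $n$, then $B(x,b^{n-1})\subseteq Q'$ for every $x\in Q$.
\item For all $x\in\R^d$ and $n\in\Z$, some $\cH_c$ has a hole of level $n$ that contains $B(x,b^{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that distinct holes $Q,Q'\in\cH_c$ meet. Their levels differ, so assume that $Q$ has the smaller level $n$. Then $Q'$ is a union of cells of level $n$, and therefore contains the cell from which $Q$ was formed. That cell contains $B(x,b^{n-1})$ for every $x\in Q$. This proves (1).

For (2), note that $4/b<1/(d+1)$. Thus each of the $d$ numbers $b^{-n}x_i$ lies within distance $2/b$ of $\Z+\theta_c$ for at most one value of $c$. Some $c$ is excluded by no coordinate, and for this $c$, the hole of the level-$n$ cell containing $x$ contains $B(x,b^{n-1})$.
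\end{proof}

\section{Sparse models and their stability}\label{sec:models}

Our recursion creates vertices and edges that do not come from the original sets. We therefore express low density in a form that refers only to the graph and to a position and a radius for each vertex.

\subsection{Models and changes of scale}

Suppose that every vertex $v$ of $G$ is assigned a point $p_v\in\R^d$ and a radius $r_v>0$. For $x\in\R^d$ and $0<r\le R$, define
\[
   \Gamma_G(x;r,R):=\left\{v : r_v\ge r,\text{ and some }u\in N_G[v]\text{ has }r_u\le R\text{ and }\|p_u-x\|\le R\right\}.
\]
We refer to such a vertex $u$ as a \emph{witness} for $v$. The assignment is a \emph{$(\tau,M)$-model of $G$ in $\R^d$} if
\begin{align}
   \|p_u-p_v\|&\le\tau\max\{r_u,r_v\} &&\forall\{u,v\}\in E(G)\,,\label{eq:M1}\\
   |\Gamma_G(x;r,2r)|&\le M &&\forall x\in\R^d,\ r>0\,.\label{eq:M2}
\end{align}
An \emph{$M$-model} is a $(\frac12,M)$-model. The \emph{box} of a vertex $v$ is $B_v:=B(p_v,r_v)$. In an $M$-model, adjacent vertices have intersecting boxes.

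\begin{lemma}\label{lem:scale}
In a $(\tau,M)$-model, for all $x\in\R^d$, $r>0$, and $\lambda\ge1$,
\[
   |\Gamma_G(x;r,\lambda r)|\le(1+\log_2\lambda)\,\lceil(1+\tau)\lambda\rceil^d\,M\,.
\]
\end{lemma}

\begin{proof}
Let $v\in\Gamma_G(x;r,\lambda r)$ have witness $u$. If $r_u>r_v$, replace $u$ by $v$. By \eqref{eq:M1}, in either case we now have $u\in N_G[v]$ with
\[
   r_u\le\min\{r_v,\lambda r\}\qquad\text{and}\qquad\|p_u-x\|\le(1+\tau)\lambda r\,.
\]
Let $j$ be the largest integer with $2^jr\le\max\{r,r_u\}$. Then $0\le j\le\log_2\lambda$, and we have $r_v\ge2^jr$ and $r_u\le2^{j+1}r$. Fix a cover of $B(x,(1+\tau)\lambda r)$ by $\lceil(1+\tau)\lambda\rceil^d$ cubes of the form $B(y,r)$. If $p_u\in B(y,r)$, then $v\in\Gamma_G(y;2^jr,2^{j+1}r)$. Now sum \eqref{eq:M2} over the pairs $(y,j)$.
\end{proof}

\begin{lemma}\label{lem:inflate}
Let $\tau\ge\frac12$. Multiplying all radii of a $(\tau,M)$-model by $2\tau$ yields an $M'$-model, where
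\[
   M'=(1+\log_2(4\tau))\,\lceil4\tau(1+\tau)\rceil^d\,M\,.
\]
\end{lemma}

\begin{proof}
Condition \eqref{eq:M1} now holds with constant $\frac12$. The set $\Gamma_G(x;r,2r)$ for the new radii is contained in the set $\Gamma_G(x;r/(2\tau),2r)$ for the old radii. Apply Lemma~\ref{lem:scale} with $\lambda=4\tau$.
\end{proof}

When $\tau,\lambda\le b^{O(1)}$, the bounds in both lemmas are $\lesssim M$.

\subsection{Balls, doubling spaces, and convex bodies}

\begin{lemma}\label{lem:ballmodel}
A graph $G$ as in Theorem~\ref{thm:balls} has an $M$-model in $\R^d$ with $M\lesssim k$.
\end{lemma}

\begin{proof}
Let $p_v$ and $r_v$ be the center and Euclidean radius of the ball $S_v$ that represents $v$. Then \eqref{eq:M1} holds with $\tau=2$. If $v\in\Gamma_G(x;r,2r)$, then $S_v$ has radius at least $r$ and meets $B(x,4r)$. So $S_v\cap B(x,6r)$ contains a Euclidean ball of radius $r$, whose volume is at least $(2r/\sqrt d)^d$. Comparing volumes gives $|\Gamma_G(x;r,2r)|\le(6\sqrt d)^dk$. Now apply Lemma~\ref{lem:inflate}.
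\end{proof}

To treat general spaces, we use Assouad's embedding theorem.

\begin{theorem}[\cite{Ass83}]\label{thm:assouad}
For every $\cD$, there are $d,D\ge1$ such that every $\cD$-doubling metric space $(X,\dist)$ admits a map $F:X\to\R^d$ with
\[
   D^{-1}\sqrt{\dist(x,y)}\le\|F(x)-F(y)\|\le\sqrt{\dist(x,y)}\qquad\forall x,y\in X\,.
\]
\end{theorem}

\begin{lemma}\label{lem:doublingmodel}
A graph $G$ as in Theorem~\ref{thm:doubling} has a $C'M$-model in $\R^d$, where $d$ and $C'$ depend only on $\cD$ and $\tau$.
\end{lemma}

\begin{proof}
Take $F$ from Theorem~\ref{thm:assouad}. Choose points $x_v\in S_v$, and set $p_v:=F(x_v)$ and $r_v:=\sqrt{\diam(S_v)}$. By \eqref{eq:proximity}, condition \eqref{eq:M1} holds with constant $\sqrt{\tau+2}$.

Suppose that $\Gamma_G(x;r,2r)$ is nonempty, and fix a witness $u_0$ for one of its members. If $v$ is any member and $u$ is a witness for $v$, then
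\[
   \dist(x_{u_0},x_u)\le16D^2r^2\qquad\text{and}\qquad\dist(x_u,S_v)\le(1+\tau)\,\diam(S_u)\le4(1+\tau)r^2\,.
\]
Thus $S_v$ has diameter at least $r^2$ and meets the ball of radius $(16D^2+4\tau+5)r^2$ about $x_{u_0}$. This ball is covered by $O_{\cD,\tau}(1)$ balls of radius $r^2$. Applying \eqref{eq:density} to each of them gives $|\Gamma_G(x;r,2r)|\le O_{\cD,\tau}(M)$, and Lemma~\ref{lem:inflate} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}, given Theorem~\ref{thm:doubling}]
We verify \eqref{eq:density} in the Euclidean metric. Suppose that a body $S$ of diameter at least $r$ meets a ball of radius $r$ at a point $y$. Shrinking $S$ toward $y$ by the factor $r/\diam(S)$ shows that $S$ contains a ball of radius $r/\alpha$ inside the concentric ball of radius $2r$. Comparing volumes, we obtain \eqref{eq:density} with $M=(2\alpha)^dk$.
\end{proof}

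\section{Nonrepetitive colorings of $d$-dimensional graphs}

The following is our main technical result.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that every graph $G$ with an $M$-model in $\R^d$ satisfies
\[
   \log_2\pi^*(G)\le(2d)^{Cd^2}M\,.
\]
\end{theorem}

Together with Lemmas~\ref{lem:ballmodel} and~\ref{lem:doublingmodel}, it gives Theorems~\ref{thm:balls} and~\ref{thm:doubling}.

\subsection{The rank of a model}

Given an $M$-model, call a hole \emph{occupied} if it contains the box of some vertex. Call the family $\cH_c$ \emph{settled} if its occupied holes are pairwise nested. The \emph{rank} of the model is the number of indices $c\in\{0,\ldots,d\}$ for which $\cH_c$ is not settled. We prove Theorem~\ref{thm:main} by induction on the rank.

\begin{lemma}\label{lem:base}
If $G$ has an $M$-model of rank $0$, then $\log_2\pi^*(G)\lesssim M$.
\end{lemma}

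\begin{proof}
Let $\prec$ order the vertices by nonincreasing radius. Define a graph $H\supseteq G$ on $V(G)$ by joining $v\prec w$ whenever $v$ has a $G$-neighbor $u\succeq w$. If $v\prec v'\prec w$ and $v$ is joined to $w$, then $v$ is joined to $v'$. So the earlier $H$-neighbors of each vertex $w$ form a clique.

To bound the size of this clique, put $r:=r_w$ and choose $n$ with $b^{n-2}<r\le b^{n-1}$. Each family is settled, so it has at most one occupied hole of level $n$. Let $Y$ be the set of centers of these holes; then $|Y|\le d+1$. If $u\succeq w$, then $B_u$ lies in one of these holes by Lemma~\ref{lem:holes}(2). Hence every earlier $H$-neighbor of $w$ belongs to
\[
   \bigcup_{x\in Y}\Gamma_G(x;r,b^2r)\,.
\]
This set has size $\lesssim M$ by Lemma~\ref{lem:scale}. The claim follows from Lemma~\ref{lem:first}.
\end{proof}

\subsection{The tree of carpets}\label{sec:tree}

In Sections~\ref{sec:tree} and~\ref{sec:torso}, fix a graph $G$, an $M$-model of positive rank, and a family $\cH_c$ that is not settled.

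The holes of $\cH_c$ that contain a given box $B_v$ form a nonempty chain whose levels are bounded below. Define the \emph{home} $h(v)$ to be the smallest of them. Under inclusion, the finite set
\[
   \cT:=\{h(v):v\in V(G)\}\cup\{\R^d\}
\]
is a tree with root $\R^d$. The words \emph{parent}, \emph{child}, \emph{grandchild}, and \emph{depth} refer to this tree. For $Q\in\cT$, define
\begin{align*}
   V_Q&:=\{v:h(v)=Q\}\,,\\
   V_Q^+&:=\{v:h(v)\text{ is $Q$ or a child of $Q$}\}\,,\\
   U_Q&:=\{v:h(v)\subsetneq Q\}\,.
\end{align*}

Adjacent vertices have intersecting boxes, and hence nested homes. Consider a lazy walk, and let $Q$ be a home of maximum level on it. If one term has its home inside $Q$, then the homes of the neighboring terms meet $Q$, so they also lie inside $Q$. Thus $Q$ contains every home on the walk. We call $Q$ the \emph{top} of the walk.

\begin{lemma}[Synchronization]\label{lem:sync}
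There is a coloring $\psi$ of $G$ with $N$ colors, where $\log_2N\lesssim M$, that has the following property. If $v_1,\ldots,v_{2t}$ is a $\psi$-repetitive lazy walk with top $Q$, then for every $i\le t$,
\begin{equation}\label{eq:sync}
   v_i\in V_Q^+\iff v_{i+t}\in V_Q^+\qquad\text{and}\qquad v_i\in V_Q\iff v_{i+t}\in V_Q\,.
\end{equation}
\end{lemma}

\begin{proof}
For $e\in\{0,1\}$, let $\cT_e$ consist of the root and the nodes of $\cT$ whose depth is congruent to $e$ modulo $2$. Let $h_e(v)$ be the smallest member of $\cT_e$ containing $B_v$. Define a graph $H_e$ on $\cT_e$ by joining $Q\subsetneq A$ whenever
\begin{equation}\label{eq:join}
   \text{there is an edge }\{u,v\}\in E(G)\text{ with }B_u\subseteq Q\text{ and }h_e(v)=A\,.
\end{equation}
Then $h_e$ maps lazy walks in $G$ to lazy walks in $H_e$.

Order $\cT_e$ by nonincreasing level. The earlier neighbors of $Q$ are the holes $A\supsetneq Q$ that satisfy \eqref{eq:join}. They form a clique: if $Q\subsetneq A'\subsetneq A$ and $A'\in\cT_e$, then an edge of $G$ that joins $A$ to $Q$ also joins $A$ to $A'$.

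To count them, suppose that $Q$ has finite level $n$ and center $x$, and let $A,u,v$ be as in \eqref{eq:join}. Choose $y\in B_u\cap B_v\subseteq Q$. If $2r_v\le b^{n-1}$, then $B_v\subseteq B(y,b^{n-1})$. By Lemma~\ref{lem:holes}(1), the hole $A$ must then be the smallest member of $\cT_e$ that strictly contains $Q$. If $2r_v>b^{n-1}$, then $v\in\Gamma_G(x;b^{n-1}/2,b^n/2)$. Since $v$ determines $A$, Lemma~\ref{lem:scale} shows that $Q$ has $\lesssim M$ earlier neighbors.

Let $\psi_e$ be the coloring of $H_e$ supplied by Lemma~\ref{lem:first}, and define
\[
   \psi(v):=\bigl(\psi_0(h_0(v)),\ \psi_1(h_1(v)),\ \mathrm{depth}(h(v))\bmod2\bigr)\,.
\]
Consider a $\psi$-repetitive lazy walk with top $Q$, and let $e$ be the parity of the depth of $Q$. The set $\cT_e$ contains $Q$ and its grandchildren, but none of its children. Therefore $h_e(v_i)\subseteq Q$ for all $i$, with equality exactly when $v_i\in V_Q^+$. In particular, $Q$ is the least vertex of the image of the walk in $H_e$, and Lemma~\ref{lem:first} gives the first equivalence in \eqref{eq:sync}. The second follows from the first, using the last coordinate of $\psi$.
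\end{proof}

\subsection{Retracting onto a carpet}\label{sec:torso}

Fix $Q\in\cT$ with $V_Q\ne\emptyset$. We now build a graph $G_Q$ that keeps the vertices of $V_Q$ and replaces those of $U_Q$ by a net.

\subsubsection{The rescaled metric}

Define the \emph{local size} of the carpet at $x\in\R^d$ by
\[
   \rho(x):=\min_{v\in V_Q}\bigl(\|x-p_v\|+r_v\bigr)\,.
\]
This is the least $r$ for which $B(x,r)$ contains the box of a vertex in $V_Q$. The function $\rho$ is positive and $1$-Lipschitz. No such box fits in a hole of $\cH_c$ strictly inside $Q$, so
\begin{equation}\label{eq:rholower}
   B(x,r)\subseteq Q'\subsetneq Q\text{ for some }Q'\in\cH_c\implies\rho(x)>r\,.
\end{equation}

We want to measure distances in the conformal metric $\|dx\|/\rho(x)$. A convenient substitute is the quantity
\[
   J(x,y):=1+\frac{\|x-y\|}{\min\{\rho(x),\rho(y)\}}\,,
\]
whose logarithm is a version of the distance-ratio metric of Gehring and Osgood \cite{GO79}. It is symmetric, and for all $x,y,z\in\R^d$,
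\begin{gather}
   \max\{\rho(y),\|x-y\|\}\le\rho(x)+\|x-y\|\le J(x,y)\,\rho(x)\,,\label{eq:J1}\\
   J(x,z)\le J(x,y)\,J(y,z)\,.\label{eq:J2}
\end{gather}
Indeed, \eqref{eq:J1} follows from the Lipschitz property. For \eqref{eq:J2}, assume that $\rho(x)\le\rho(z)$, and use \eqref{eq:J1} twice:
\[
   J(x,z)\rho(x)\le\rho(x)+\|x-y\|+\|y-z\|\le J(x,y)\rho(x)+(J(y,z)-1)\rho(y)\le J(x,y)J(y,z)\rho(x)\,.
\]

\begin{lemma}\label{lem:local}
The following estimates hold.
\begin{enumerate}
\item If $u\in U_Q$, then $r_u<\rho(p_u)$.
\item If $u,u'\in U_Q$ are equal or adjacent, then $J(p_u,p_{u'})\le2$.
\item If $u\in U_Q$ is adjacent to $v\in V_Q$, then $\rho(p_u)\le2r_v$ and $\|p_u-p_v\|\le r_v$.
\item If $x$ and $y$ lie in the same grandchild of $Q$, then $J(x,y)\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{eq:rholower} with $Q'=h(u)$.

For (2), put $\delta:=\|p_u-p_{u'}\|$ and $m:=\min\{\rho(p_u),\rho(p_{u'})\}$. By \eqref{eq:M1}, part (1), and the Lipschitz property, we have $\delta\le\frac12(m+\delta)$. Hence $\delta\le m$.

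For (3), the definition of $\rho$, \eqref{eq:M1}, and part (1) give
\[
   \rho(p_u)\le\|p_u-p_v\|+r_v\le\tfrac12\max\{\rho(p_u),r_v\}+r_v\,.
\]
Thus $\rho(p_u)\le2r_v$. It follows that $r_u\le 2r_v$, and so $\|p_u-p_v\|\le r_v$.

For (4), suppose that the grandchild has level $n$. Apply Lemma~\ref{lem:holes}(1) to it and its parent. Then \eqref{eq:rholower} gives $\rho(x),\rho(y)>b^{n-1}$, while $\|x-y\|\le(b-2)b^{n-1}$.
\end{proof}

\subsubsection{Construction of the retraction}

Let $W$ be a maximal subset of $\{p_u:u\in U_Q\}$ such that $J(a,a')>2$ for all distinct $a,a'\in W$. We treat the points of $W$ as new vertices. Define
\[
   \Phi_Q:V_Q\cup U_Q\to V_Q\sqcup W
\]
as follows. On $V_Q$, it is the identity. For $u\in U_Q$, let $\Phi_Q(u)$ be any point of $W$ with $J(p_u,\Phi_Q(u))\le2$. Such a point exists by maximality.

Set $L:=16b$. For each $a\in W$, define
\[
   Z_a:=\{a'\in W:J(a,a')\le L\}\ \cup\ \{v\in V_Q:v\text{ has a $G$-neighbor }u\in U_Q\text{ with }J(a,p_u)\le L\}\,.
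\]
Note that $a\in Z_a$. Let $G_Q$ be the graph on $V_Q\sqcup W$ obtained from the induced subgraph $G[V_Q]$ by making every set $Z_a$ a clique.

The next lemma shows that $\Phi_Q$ preserves lazy walks, even after their excursions into grandchildren of $Q$ are erased. Because of this, a vertex will only have to record its image for its own carpet and for the carpet immediately above it.

\begin{lemma}[Retraction]\label{lem:retract}
Let $v,u_1,\ldots,u_m,v'$ be a lazy walk in $G$, where $m\ge0$, $v,v'\in V_Q^+$, and $u_1,\ldots,u_m\in U_Q\setminus V_Q^+$. Then $\Phi_Q(v)$ and $\Phi_Q(v')$ are equal or adjacent in $G_Q$. Moreover, if $\Phi_Q(v)=a\in W$, then $\Phi_Q(v')\in Z_a$.
\end{lemma}

\begin{proof}
Each box $B_{u_i}$ lies in a grandchild of $Q$. Distinct grandchildren are disjoint and consecutive boxes meet, so all of these boxes lie in the same grandchild. By \eqref{eq:J2} and parts (2) and (4) of Lemma~\ref{lem:local},
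\begin{equation}\label{eq:4b}
   J(p_u,p_{u'})\le4b\quad\text{for any two terms $u,u'$ of the walk that belong to $U_Q$.}
\end{equation}

Suppose that $\Phi_Q(v)=a\in W$, so that $v\in U_Q$. Then $J(a,p_u)\le8b$ for every term $u\in U_Q$. If $v'\in U_Q$, it follows that $J(a,\Phi_Q(v'))\le16b=L$. If $v'\in V_Q$, then the term preceding $v'$ is a neighbor $u\in U_Q$ of $v'$ with $J(a,p_u)\le L$. In both cases, $\Phi_Q(v')\in Z_a$.

This proves the second assertion. By symmetry, it also proves the first one unless $v,v'\in V_Q$. In that case, if $m=0$, then $v$ and $v'$ are equal or adjacent in $G[V_Q]$. If $m\ge1$, then \eqref{eq:4b} shows that both belong to $Z_a$ for $a=\Phi_Q(u_1)$.
\end{proof}

\subsubsection{The density bound}

\begin{lemma}\label{lem:torso}
The graph $G_Q$ has an $M'$-model in $\R^d$, with $M'\lesssim M$, whose rank is strictly smaller than that of the model of $G$.
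\end{lemma}

\begin{proof}
Keep the positions and radii of the vertices in $V_Q$. For $a\in W$, set $p_a:=a$ and $r_a:=\rho(a)$.

\runin{Lengths of edges}
We claim that
\begin{equation}\label{eq:clique}
   y\in Z_a\implies\rho(a)\le2Lr_y\quad\text{and}\quad\|p_y-a\|\le3Lr_y\,.
\end{equation}
For $y\in W$, this follows from \eqref{eq:J1}. For $y\in V_Q$, let $u$ be a neighbor as in the definition of $Z_a$. By \eqref{eq:J1} and Lemma~\ref{lem:local}(3), both $\rho(a)$ and $\|p_u-a\|$ are at most $L\rho(p_u)\le2Lr_y$, and $\|p_u-p_y\|\le r_y$. This proves \eqref{eq:clique}. It follows that $G_Q$ satisfies \eqref{eq:M1} with $\tau=6L$.

\runin{Density}
Fix $x\in\R^d$ and $r>0$, and let $y\in\Gamma_{G_Q}(x;r,2r)$ have witness $z$. If $y,z\in V_Q$ and $z\in N_G[y]$, then $y\in\Gamma_G(x;r,2r)$. This accounts for at most $M$ vertices.

In every other case, $y,z\in Z_a$ for some $a\in W$. (If $y=z\in W$, take $a=y$.) Since $r_z\le2r$ and $\|p_z-x\|\le2r$, applying \eqref{eq:clique} to $z$ gives
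\[
   \rho(a)\le4Lr\qquad\text{and}\qquad\|a-x\|\le(6L+2)r\,.
\]
Put $R:=5L^2r$. Then \eqref{eq:J1} shows that for every $p\in\R^d$,
\begin{equation}\label{eq:near}
   J(a,p)\le L\implies\rho(p)\le R\quad\text{and}\quad\|p-x\|\le R\,.
\end{equation}

If $y\in V_Q$, then $y$ has a $G$-neighbor $u\in U_Q$ with $J(a,p_u)\le L$. By \eqref{eq:near} and Lemma~\ref{lem:local}(1), the vertex $u$ witnesses that $y\in\Gamma_G(x;r,R)$. This set has size $\lesssim M$ by Lemma~\ref{lem:scale}.

If $y\in W$, then $y\in B(x,R)$ by \eqref{eq:near}, and $\rho(y)=r_y\ge r$. By the definition of $W$, any two such points are at distance greater than $r$. So their number is at most $(2R/r+1)^d\lesssim1$.

Altogether, $|\Gamma_{G_Q}(x;r,2r)|\lesssim M$. By Lemma~\ref{lem:inflate}, multiplying all radii by $12L$ produces an $M'$-model of $G_Q$ with $M'\lesssim M$.

\runin{Rank}
Every box of the new model contains the original box $B_v$ of some $v\in V_Q$. For vertices in $W$, this holds by the definition of $\rho$. Hence a hole that is occupied in the new model was occupied in the old one, and every settled family remains settled.

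Furthermore, a hole of $\cH_c$ that contains $B_v$ for some $v\in V_Q$ must contain $h(v)=Q$. Thus in the new model, any two occupied holes of $\cH_c$ meet, and so they are nested. The family $\cH_c$ has become settled.
\end{proof}

\subsection{Assembling the coloring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $K\ge1$, with $K\le b^{O(d)}$, that bounds the implicit constants in Lemmas~\ref{lem:base}, \ref{lem:sync}, and~\ref{lem:torso}. We show by induction on $j$ that, for every $M\ge1$, a graph $G$ with an $M$-model of rank at most $j$ satisfies
\begin{equation}\label{eq:induction}
   \log_2\pi^*(G)\le(3K)^{j+1}M\,.
\end{equation}
Taking $j=d+1$ then proves the theorem. Models of rank $0$ are covered by Lemma~\ref{lem:base}. So suppose that the rank is positive and at most $j$, and adopt the notation of Sections~\ref{sec:tree} and~\ref{sec:torso}.

\runin{The coloring}
For each $Q\in\cT$ with $V_Q\ne\emptyset$, Lemma~\ref{lem:torso} and the inductive hypothesis provide a strongly nonrepetitive coloring
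\[
   \phi_Q:V(G_Q)\to\{1,\ldots,N'\}\,,\qquad N':=\bigl\lfloor2^{(3K)^jKM}\bigr\rfloor\,.
\]
Let $\psi$ be the coloring from Lemma~\ref{lem:sync}. For $v\in V(G)$, let $A$ be the parent of $h(v)$, and define
\[
   \phi(v):=\bigl(\psi(v),\ \phi_{h(v)}(v),\ \phi_A(\Phi_A(v))\bigr)\,.
\]
If $h(v)$ is the root, or if $V_A=\emptyset$, we take the third coordinate to be $1$. The binary logarithm of the number of colors is at most
\[
   KM+2(3K)^jKM\le(3K)^{j+1}M\,.
\]
It remains to show that $\phi$ is strongly nonrepetitive.

\runin{Projecting a repetitive walk}
Let $v_1,\ldots,v_{2t}$ be a $\phi$-repetitive lazy walk, and let $Q$ be its top. Then $V_Q\ne\emptyset$, and all terms lie in $V_Q\cup U_Q$. Delete the terms outside $V_Q^+$. By \eqref{eq:sync}, the same positions are deleted from both halves. So the remaining sequence has the form $w_1,\ldots,w_{2s}$, where each pair $(w_i,w_{i+s})$ is one of the pairs $(v_l,v_{l+t})$.

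Put $y_i:=\Phi_Q(w_i)$. By Lemma~\ref{lem:retract}, the sequence $y_1,\ldots,y_{2s}$ is a lazy walk in $G_Q$. We claim that it is $\phi_Q$-repetitive. By \eqref{eq:sync}, either both $w_i$ and $w_{i+s}$ lie in $V_Q$, or both have homes that are children of $Q$. The equality $\phi_Q(y_i)=\phi_Q(y_{i+s})$ follows from the second coordinate of $\phi$ in the first case, and from the third coordinate in the second case.

\runin{Moving the coincidence to the carpet}
Consider the sets
\[
   I:=\{i\le s:y_i=y_{i+s}\}\qquad\text{and}\qquad I':=\{i\le s:w_i\in V_Q\}\,.
\]
The set $I$ is nonempty because $\phi_Q$ is strongly nonrepetitive. The set $I'$ is nonempty by \eqref{eq:sync}, because the walk visits $V_Q$. To see that they intersect, we use a propagation argument like that of Bar\'at and Wood \cite{BW08}.

Suppose that $i\in I\setminus I'$, and let $i'\in\{1,\ldots,s\}$ satisfy $|i'-i|=1$. Then $y_i=y_{i+s}=a$ for some $a\in W$. Lemma~\ref{lem:retract}, applied to segments of the walk or of its reversal, shows that both $y_{i'}$ and $y_{i'+s}$ belong to the clique $Z_a$. They have the same color and $\phi_Q$ is proper, so they are equal. That is, $i'\in I$.

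Now start at an element of $I$ and move one step at a time toward an element of $I'$. By the preceding paragraph, the first element $i$ of $I'$ that we reach also belongs to $I$. For this index, both $w_i$ and $w_{i+s}$ lie in $V_Q$, where $\Phi_Q$ is the identity. Therefore
\[
   w_i=y_i=y_{i+s}=w_{i+s}\,.
\]
Hence $v_l=v_{l+t}$ for some $l\le t$, and \eqref{eq:induction} follows.
\end{proof}

\subsection{Edge colorings}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Take the $C'M$-model of $G$ from Lemma~\ref{lem:doublingmodel}, and order the vertices by nonincreasing radius. Form $G'$ from $G$ by joining every two vertices that are earlier neighbors of a common vertex. With the same positions and radii, $G'$ satisfies \eqref{eq:M1} with constant $1$.

We claim that $\Gamma_{G'}(x;r,2r)\subseteq\Gamma_G(x;r,3r)$. Indeed, suppose that $v$ is joined to its witness $v'$ because of a common later neighbor $u$. Then $r_u\le r_{v'}\le2r$ and $\|p_u-x\|\le3r$, so $u$ serves as a witness in $G$. By Lemmas~\ref{lem:scale} and~\ref{lem:inflate} and Theorem~\ref{thm:main}, the graph $G'$ has a strongly nonrepetitive coloring $\phi$ with at most $C^M$ colors, where $C=C(\cD,\tau)$.

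Call the earlier endpoint of an edge of $G$ its \emph{head}. For each vertex, give the edges with that head distinct numbers in $\{1,\ldots,\Delta\}$. Color each edge by its number together with the $\phi$-color of its head.

If two edges of $G$ share a vertex, then their heads are equal or adjacent in $G'$. So if the edges $e_1,\ldots,e_{2t}$ of a path were repetitively colored, their heads would form a $\phi$-repetitive lazy walk in $G'$. For some $i$, the edges $e_i$ and $e_{i+t}$ would then have the same head and the same number. This gives $e_i=e_{i+t}$, which is impossible in a path.
\end{proof}

\begin{remark}
The exponential dependence on the ply enters only through Lemma~\ref{lem:first}. We do not know whether, for Euclidean balls in a fixed dimension $d\ge2$, a number of colors polynomial in the ply would suffice.
\end{remark}

\end{document}
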